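\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Computable isomorphs of $\ell^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq 1$ be a computable real. We study the oracles that compute linear homeomorphisms between computable Banach spaces that are isomorphic, but not necessarily isometric, to $\ell^p$. If $p>1$, the halting set always suffices. If $p\neq 2$, it is needed even to embed a certain isometric copy of $\ell^p$ into the standard one. If $p=2$, the oracles that always suffice are exactly those of PA degree. If $p=1$, no arithmetical oracle always suffices: for each $n$ there is a space for which the oracles that work are exactly those that compute $\emptyset^{(n)}$. It follows that the isomorphism class of $\ell^p$ has finite Borel rank if and only if $p>1$. The scalars may be real or complex.
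\end{abstract}
\maketitle

\section{Introduction}

Suppose two computable Banach spaces are known to be isomorphic. Which oracles compute an isomorphism between them? As is usual in Banach space theory, an isomorphism here is a linear homeomorphism, and it need not preserve the norm. We take up this question for $\ell^p$, where $p\geq1$ is a computable real. Call a computable Banach space a \emph{computable copy} of $\ell^p$ if it is linearly isometric to $\ell^p$, and a \emph{computable isomorph} of $\ell^p$ if it is merely isomorphic to $\ell^p$.

McNicholl \cite{M} proved that the halting set computes a linear isometry between any two computable copies of $\ell^p$, and that for $p\neq2$ this bound cannot be lowered. Both halves of his theorem depend on the exact norm. The upper bound detects disjointness of supports by a numerical identity, which a renorming destroys. The lower bound uses the Banach--Lamperti description of the isometries, and the copies it produces are computably isomorphic to $\ell^p$.

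We show that for $1<p<\infty$, $p\neq2$, the halting set remains the exact answer without this rigidity. It computes an isomorphism between any two computable isomorphs of $\ell^p$. Conversely, there is a computable copy of $\ell^p$ every isomorphic embedding of which into $\ell^p$ computes the halting set.

At the two remaining exponents the answer changes. Any two computable copies of $\ell^2$ are computably isometric \cite{PR}, but we construct a computable isomorph of $\ell^2$ whose isomorphisms with $\ell^2$ all have PA degree. This bound is exact. For $\ell^1$, every finite iterate of the Turing jump is needed for some computable isomorph.

In the language of computable structure theory, with linear homeomorphisms as the isomorphisms, no $\ell^p$ is computably categorical, and $\ell^p$ is $\Delta^0_2$-categorical if and only if $p>1$. Its degree of categoricity is $\mathbf{0}'$ if $1<p\neq2$, and it has none if $p=2$. The space $\ell^1$ is not $\Delta^0_n$-categorical for any $n$. We do not obtain an upper bound for $\ell^1$.

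Section \ref{sec:background} collects background and states the main theorems. Section \ref{sec:overview} sets out the intermediate results. Those that belong to functional analysis are proved in Section \ref{sec:classical}, and the effective arguments are in Section \ref{sec:computable}. Section \ref{sec:additional} gives applications to index sets and Borel rank, and Section \ref{sec:conclusion} discusses what remains open.

\section{Background and preliminaries}\label{sec:background}

\subsection{Background and preliminaries from functional analysis}

The scalar field $\F$ is $\mathbb{R}$ or $\mathbb{C}$. An \emph{operator} is a bounded linear map, and an \emph{embedding} is an operator that is bounded below. We write $e_0,e_1,\ldots$ for the standard basis of $\ell^p$, and $P_N$ for the projection onto the first $N$ coordinates. A finite or infinite sequence $(v_i)$ is a \emph{$\lambda$-basis} if
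\[
\lambda^{-1}\norm{a}_p\leq\Big\|\sum_i a_iv_i\Big\|\leq\lambda\norm{a}_p
\]
for all finitely supported scalar sequences $a$. A space is \emph{projective} if its identity factors through $\ell^1$. Every operator from a projective space lifts through every surjective operator onto its target. Since $\ell^1$ has the Schur property, $L^1[0,1]$ is not projective.

We use Khintchine's inequality and the following standard facts \cite{AK}.
\begin{itemize}
\item[(F1)] (Pitt) If $p>2$, every operator from $\ell^p$ to a Hilbert space is compact.
\item[(F2)] (Subsequence splitting) If $\mu$ is a probability measure, every bounded sequence in $L^p(\mu)$ has a subsequence $(z_n)$ for which there are sets $A_n$ such that $\mu(A_n)\to0$ and the functions $|z_n|^p(1-\chi_{A_n})$ are uniformly integrable.
\item[(F3)] If a Banach space is the closure of an increasing sequence of finite-dimensional subspaces, each isometric to a subspace of an $L^p$-space, then it is isometric to a subspace of $L^p(\mu)$ for a probability measure $\mu$.
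\end{itemize}

\subsection{Background and preliminaries from computable analysis}

A \emph{computable Banach space} is a Banach space with a sequence of \emph{generators} $f_0,f_1,\ldots$ whose span is dense and whose \emph{rational vectors} have uniformly computable norms. A rational vector is a finite combination of generators with coefficients in $\mathbb{Q}$, or in $\mathbb{Q}(i)$ in the complex case. The generators of $\ell^p$ are the $e_n$. A vector is computable if it can be effectively approximated by rational vectors. An operator $T$ is computable if $(Tf_j)$ is a computable sequence of vectors. These notions relativize to any oracle $A$.

The inverse of an $A$-computable isomorphism is $A$-computable. If $\pi:\ell^1\to Y$ is an $A$-computable surjection, then each $A$-computable operator $\ell^1\to Y$ has an $A$-computable lifting through $\pi$. (Lift each basis vector by successive approximation, as in the proof of the open mapping theorem.)

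An oracle has \emph{PA degree} if it computes a member of every nonempty $\Pi^0_1$ subset of Cantor space. It then computes a point in every nonempty effectively closed subset of a computably compact space \cite{DM}. Some oracle $A$ of PA degree is low, that is, $A'\equiv_T\emptyset'$ \cite{JS}. Write $\{n\}$ for the $n$th partial computable function. An oracle has PA degree if and only if it computes a function $g:\N\to\{0,1,2\}$ such that $g(n)\neq\{n\}(n)$ whenever the latter is defined \cite{J}.

Here are the main theorems. In the first two, $p$ is a computable real.

\begin{theorem}\label{thm:upper}
If $1<p<\infty$, the halting set computes an isomorphism between any two computable isomorphs of $\ell^p$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $1\leq p<\infty$, $p\neq2$, and let $C$ be a c.e.\ set. There is a computable copy $\B$ of $\ell^p$ such that $C$ computes a linear isometry of $\B$ onto $\ell^p$, and every oracle that computes an embedding of $\B$ into $\ell^p$ computes $C$.
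\end{theorem}

\begin{theorem}\label{thm:two}
Every oracle of PA degree computes an isomorphism between any two computable isomorphs of $\ell^2$. There is a computable isomorph $\B$ of $\ell^2$ such that every oracle that computes an embedding of $\B$ into $\ell^2$ has PA degree.
\end{theorem}

\begin{theorem}\label{thm:one}
For each $n\in\N$ there is a computable isomorph $\B$ of $\ell^1$ such that an oracle computes an isomorphism of $\B$ onto $\ell^1$ if and only if it computes $\emptyset^{(n)}$.
\end{theorem}

Theorem \ref{thm:lower} contains the lower bound of \cite{M}. Theorem \ref{thm:upper} applies to many more spaces than the upper bound of \cite{M}, and for these an isometry need not exist.

The closest work since \cite{M} is that of McNicholl and Stull \cite{MS}. They showed that each computable copy of $\ell^p$ has a least degree computing an isometry with $\ell^p$, and that for $p\neq2$ the degrees that arise are the c.e.\ degrees. Other Lebesgue spaces are treated in \cite{CMS,BM,FM}. Xie and Zhao \cite{XZ} recently completed the proof that $\ell^p$ has a computable copy only if $p$ is computable. All of these results concern isometries. Isomorphism classes have been studied in descriptive set theory. Godefroy \cite{G} proved that the class of $\ell^p$ is Borel for $1<p<\infty$, and Kurka \cite{Ku} proved that the class of $c_0$ is not. Borel ranks of such classes are studied in \cite{GSR,CDDK}.

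\section{Overview}\label{sec:overview}

We begin with Theorem \ref{thm:upper}. The plan is to obtain a good norm from a low oracle, and then to build a basis by a search that costs one jump.

\begin{theorem}\label{thm:renorm}
Let $1<p<\infty$ be computable, let $\B$ be a computable isomorph of $\ell^p$, and let $A$ have PA degree. Then $A$ computes an equivalent norm on $\B$ under which $\B$ is isometric to a subspace of $L^p(\mu)$ for a probability measure $\mu$.
\end{theorem}

For the next two statements, let $1<p<\infty$, $p\neq2$, and let $X\subseteq L^p(\mu)$ be isomorphic to $\ell^p$, where $\mu$ is a probability measure. Let $\K$ be a dense subfield of $\F$. Let $V\subseteq X$ and $V'\subseteq X^*$ be dense $\K$-linear subspaces such that $\varphi(v)\in\K$ for all $\varphi\in V'$ and $v\in V$. A \emph{$\lambda$-projection} is an operator $Q=\sum_{i<m}\varphi_i(\cdot)v_i$ of norm at most $\lambda$, where $(v_i,\varphi_i)_{i<m}$ is a biorthogonal system in $V\times V'$ and $(v_i)$ is a $\lambda$-basis.

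\begin{theorem}\label{thm:extend}
There are integers $\lambda,\Lambda$ with the following property. Let $Q$ be a $\lambda$-projection, $v\in V$, $\epsilon>0$, and let $\Phi$ be a finite subset of the unit ball of $X^*$. Then there is a $\lambda$-projection $Q'$ such that:
\begin{itemize}
\item[(a)] $Q'Q=QQ'=Q$ and $Q'v=v$;
\item[(b)] $\ran(Q'-Q)$ is spanned by a $\Lambda$-basis of vectors in $V$;
\item[(c)] $\norm{x+z}^p\leq(1+\epsilon)\norm{x}^p+\Lambda\norm{z}^p$ for $x\in\ran Q$ and $z\in\ker Q'$;
\item[(d)] $|\varphi(x)|^p+\Lambda^{-1}\norm{x-Q'x}^p\leq(1+\epsilon)\norm{x}^p$ for $x\in X$ and $\varphi\in\Phi$.
\end{itemize}
\end{theorem}

Each of (a)--(d) is a universal statement about finite data, so one jump can find $Q'$. Any sequence of such steps yields an isomorphism.

\begin{theorem}\label{thm:glue}
Let $f_0,f_1,\ldots\in V$ have dense span. Let $Q_0=0,Q_1,\ldots$ be $\lambda$-projections, and put $q_n(x)=d(x,\ker Q_n)$. Let $\Phi_n$ be a finite subset of the unit ball of $\ran Q_n^*$ such that $\max_{\varphi\in\Phi_n}|\varphi(x)|^p\geq(1-2^{-n})q_n(x)^p$ for all $x$. Suppose that for each $n$, (a)--(d) hold for $(Q,Q',v,\epsilon,\Phi)=(Q_n,Q_{n+1},f_n,2^{-n},\Phi_n)$. Then the concatenation of the bases in (b) is a basis of $X$ equivalent to the standard basis of $\ell^p$.
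\end{theorem}

These two theorems are a form of the blocking method of Johnson and Zippin \cite{JZ}, as applied to subspaces of $L^p$ by Johnson and Odell \cite{JO} and Johnson \cite{Jo}. The perturbation of projections follows Johnson, Rosenthal and Zippin \cite{JRZ}.

Each of the three lower bounds uses a direct sum of finite-dimensional spaces indexed by tuples $\bar n=(n_1,\ldots,n_k)$. The summand for $\bar n$ grows in at most $k$ steps, and step $i$ is triggered by $n_i$. The next lemma supplies a summand in which a weak oracle is caught out at every step. It is in the spirit of the arguments about diagonally noncomputable functions in \cite{J}.

\begin{lemma}\label{lm:diag}
Let $R\subseteq\N^2$ be c.e.\ in $A$. Suppose that for every total $A$-computable $g$ there is an $n$ with $R(n,g(n))$. Let $G_1,\ldots,G_k$ be partial $A$-computable functions on $\N^k$ such that $G_i(\bar n)$ is defined whenever $R(n_j,G_j(\bar n))$ holds for all $j<i$. Then for some $\bar n$, $R(n_i,G_i(\bar n))$ holds for all $i\leq k$.
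\end{lemma}

For Theorem \ref{thm:one} we also need to remove a jump from the description of a space. We do this by passing to the kernel of a surjection from $\ell^1$.

\begin{definition}
A \emph{system with bound $\lambda$} is a sequence $u$ of maps $u_s:F_s\to F_{s+1}$, given by rational matrices, where $F_s=\ell^1_{d_s}$ and all the composites $u_{s,t}:F_s\to F_t$ $(s\leq t)$ have norm at most $\lambda$. Put $L(u)=(\bigoplus_sF_s)_1$ and
\[
K_t(u)=\Big\{x\in F_0\oplus\cdots\oplus F_t:\sum_{s\leq t}u_{s,t}x_s=0\Big\}.
\]
Let $K(u)$ be the closure in $L(u)$ of the increasing union $\bigcup_tK_t(u)$. A Banach space $Y$ is a \emph{limit} of $u$ if there are uniformly bounded operators $\pi_s:F_s\to Y$ and a constant $c$ such that $\pi_{s+1}u_s=\pi_s$, the union of the ranges is dense, and
\[
\liminf_t\norm{u_{s,t}f}\leq c\norm{\pi_sf}\qquad(f\in F_s).
\]
\end{definition}

The generators of $K(u)$ are the vectors $f-u_sf$, where $f$ is a standard basis vector of $F_s$. So $K(u)$ is a $Z$-computable space if $u$ is $Z$-computable.

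\begin{theorem}\label{thm:kernel}
If $Y$ is a limit of $u$, then $\pi x=\sum_s\pi_sx_s$ defines a surjection $L(u)\to Y$ with kernel $K(u)$. Moreover, $K(u)$ is projective if and only if $Y$ is.
\end{theorem}

\begin{theorem}\label{thm:invert}
Let $u$ be a $Z'$-computable system with integer bound $\lambda$. There is a $Z$-computable system $v$ with bound $\lambda+1$ such that $K(u)$ is a limit of $v$ by way of uniformly $Z'$-computable maps. An index for $v$ can be computed from $\lambda$ and an index for $u$, independently of $Z$.
\end{theorem}

Theorem \ref{thm:kernel} is a version of an argument of Lindenstrauss, who introduced the iterated kernels over $L^1$ that we use below \cite{L1,L2}. Theorem \ref{thm:invert} adapts a familiar device from computable algebra, in which the wrong guesses of a $\Delta^0_2$ presentation are cancelled by enumerating further relations.

\section{Classical world}\label{sec:classical}

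\subsection{Projections in subspaces of $L^p$}

Let $X$ be as in Section \ref{sec:overview}.

\begin{lemma}\label{lm:asymptotic}
There are $a,b>0$ with the following property. If $x\in X$, $(z_n)$ is weakly null in $X$, $\norm{z_n}\to t$ and $\norm{x+z_n}\to r$, then
\[
\norm{x}^p+at^p\leq r^p\leq\norm{x}^p+bt^p.
\]
\end{lemma}

\begin{proof}
We may assume $t>0$, and we pass to subsequences freely. Take $A_n$ as in (F2), and put $d_n=z_n\chi_{A_n}$ and $u_n=z_n-d_n$. Assume $\norm{d_n}\to\delta$. Since $\norm{x\chi_{A_n}}\to0$,
\[
r^p=\lim_n\norm{x+u_n}^p+\delta^p.
\]
If $p>2$, then $z_n\to0$ in $L^2(\mu)$ by (F1). Uniform integrability gives $\norm{u_n}\to0$, so $r^p=\norm{x}^p+t^p$.

Let $p<2$. For a suitable $b$ and all scalars $\alpha,\beta$,
\[
|\alpha+\beta|^p\leq|\alpha|^p+p|\alpha|^{p-2}\operatorname{Re}(\bar\alpha\beta)+b|\beta|^p,
\]
where the middle term is $0$ if $\alpha=0$. Integrating gives the upper bound, since $(z_n)$ is weakly null.

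As $p>1$, the sequence $(d_n)$ is weakly null, and hence so is $(u_n)$. Thus $r^p\geq\norm{x}^p+\delta^p$, and it remains to bound $\delta$ below. Since $X$ is isomorphic to $\ell^p$, a gliding hump argument lets us assume that $\norm{\sum_{n<N}\pm z_n}\geq ctN^{1/p}$ for all $N$ and all signs, where $c>0$ depends only on $X$. Given $\epsilon>0$, write $u_n=u_n'+u_n''$ with $\norm{u_n''}\leq\epsilon$ and $|u_n'|\leq M$, where $M$ does not depend on $n$. Average over signs, using the pointwise inequalities
\[
\mathbb{E}\Big|\sum\pm g_n\Big|^p\leq\Big(\sum|g_n|^2\Big)^{p/2}\leq\sum|g_n|^p.
\]
This gives $ctN^{1/p}\leq MN^{1/2}+(\sum_{n<N}(\norm{d_n}+\epsilon)^p)^{1/p}$. Letting $N\to\infty$ and then $\epsilon\to0$, we get $\delta\geq ct$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extend}]
Let $(x_i)$ be a $\kappa$-basis that spans $X$, where $\kappa$ is an integer, and put $\lambda=\kappa^2+1$. In this proof $P_N$ denotes the $N$th projection of this basis. Both $P_N$ and $P_N^*$ tend strongly to the identity. We construct $\lambda$-projections $Q_N$ with $\norm{Q_N-P_N}\to0$, and show that $Q'=Q_N$ works for large $N$.

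(a) Let $E$ be the span of $\ran Q$ and $v$, and let $R$ be a projection onto $E$. The operators $(I-(I-P_N)R)^{-1}$ exist for large $N$, tend to $I$ in norm, and send $P_Nx$ to $x$ for $x\in E$. So they carry $\ran P_N$ onto a space that contains $E$. Choose a basis of $E$ in $V$, extend it to a basis of that space, and move the added vectors slightly into $V$. We obtain operators $S_N\to I$ such that $E_N=S_N(\ran P_N)$ contains $E$ and is spanned by vectors in $V$.

The same argument in $X^*$, together with reflexivity, gives operators $U_N\to I$ such that $E_N'=U_N^*(\ran P_N^*)$ contains $\ran Q^*$ and is spanned by vectors in $V'$. For large $N$, the restriction of $P_NU_NS_N$ to $\ran P_N$ has an inverse $J_N$. Put
\[
Q_N=S_NJ_NP_NU_N.
\]
This is a projection with $\ran Q_N=E_N$, $\ran Q_N^*=E_N'$ and $\norm{Q_N-P_N}\to0$. So (a) holds. For large $N$, a small perturbation of $(S_Nx_i)_{i<N}$ is a $\lambda$-basis of $E_N$ lying in $V$. Its biorthogonal functionals in $E_N'$ are found by inverting a matrix over $\K$, so they lie in $V'$. Thus $Q_N$ is a $\lambda$-projection for large $N$.

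(b) Let $m$ be the rank of $Q$. Let $J$ send the $\lambda$-basis of $\ran Q$ to $x_{N-m},\ldots,x_{N-1}$, so that $\norm{J},\norm{J^{-1}}\leq\lambda\kappa$. For $x\in\ran P_{N-m}$ put
\[
\Theta x=(Q_N-Q)(x+JQx),\qquad y=x-Qx+JQx.
\]
Both $\norm{Q(I-P_{N-m})}$ and $\norm{(I-P_{N-m})Q}$ tend to $0$. Hence $\Theta x-y$ and $(I-P_{N-m})y-JQx$ are $o(1)\norm{x}$, uniformly in $x$. The second estimate bounds $\norm{JQx}$, hence $\norm{Qx}$, hence $\norm{x}$, by a multiple of $\norm{y}$ plus $o(1)\norm{x}$. So for large $N$, $\Theta$ is bounded above and below by constants that depend only on $\kappa$. By a dimension count, its range is $\ran(Q_N-Q)$. As $Q_N-Q$ maps $V$ into $V$, the vectors of $V$ are dense in this range. A small perturbation of $(\Theta x_i)_{i<N-m}$ gives (b), provided $\Lambda$ is large in terms of $\kappa$.

We also require $\Lambda>b$ and $\Lambda\geq(1+\lambda)^p/a$, with $a,b$ from Lemma \ref{lm:asymptotic}.

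(c) Suppose (c) fails for infinitely many $N$, at $y_N\in\ran Q$ and $z_N\in\ker Q_N$ with $\norm{y_N}+\norm{z_N}=1$. Since $P_Nz_N\to0$, the $z_N$ are weakly null. Along a subsequence, $y_N\to y$, $\norm{z_N}\to t$ and $\norm{y+z_N}$ converges. By the lemma,
\[
(1+\epsilon)\norm{y}^p+\Lambda t^p\leq\norm{y}^p+bt^p.
\]
This contradicts $\norm{y}+t=1$.

(d) Suppose (d) fails for infinitely many $N$, at unit vectors $y_N$ and a single $\varphi\in\Phi$. Along a subsequence, $y_N\to y$ weakly and $\norm{y_N-y}\to t$. Since $Q_Ny\to y$, we have $\limsup\norm{y_N-Q_Ny_N}\leq(1+\lambda)t$. So $1+\epsilon\leq\norm{y}^p+at^p$. By the lemma the right side is at most $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Put $\Delta_n=Q_{n+1}-Q_n$. By (a), $\bigcup_n\ran Q_n$ is dense. By (b), it suffices to show that $\norm{x}^p$ is comparable to $\sum_n\norm{\Delta_nx}^p$ for $x$ in this union.

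Let $s_n$ be the sum of the $\Delta_mx$ over those $m\leq n$ that have the parity of $n$. Then $s_n\in\ran Q_{n+1}$ and $\Delta_{n+2}x\in\ker Q_{n+2}$. By (c),
\[
\norm{s_{n+2}}^p\leq(1+2^{-n-1})\norm{s_n}^p+\Lambda\norm{\Delta_{n+2}x}^p.
\]
Since $\prod_n(1+2^{-n})$ converges and $x=s_n+s_{n+1}$ for large $n$, the upper estimate for $\norm{x}^p$ follows.

For the lower estimate, use reflexivity to choose $y\in x+\ker Q_{n+2}$ with $\norm{y}=q_{n+2}(x)$. Then $q_n(y)=q_n(x)$ and $\Delta_{n+1}x=Q_{n+2}(y-Q_{n+1}y)$. Applying (d) to $y$ gives
\[
(1-2^{-n})q_n(x)^p+\Lambda^{-1}\lambda^{-p}\norm{\Delta_{n+1}x}^p\leq(1+2^{-n})q_{n+2}(x)^p.
\]
Sum over $n$. Since $q_n(x)\leq\norm{x}$ and the main terms telescope, we get $\sum_n\norm{\Delta_{n+1}x}^p\leq6\Lambda\lambda^p\norm{x}^p$. Finally, $\norm{\Delta_0x}\leq\lambda\norm{x}$.
\end{proof}

\subsection{Tree spaces}\label{subsec:trees}

The spaces for Theorem \ref{thm:two} exploit the fact behind Jung's theorem: the circumradius of an equilateral triangle exceeds half its side. Put $r=1.1$ and $\theta=\sqrt3\,r/2$, so that $\theta<1<r$.

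Consider the complete binary tree with leaves at height $0$ and root at height $N$. Write $\nu0,\nu1$ for the children of $\nu$. Let $j$ be a map from the non-leaves to $\{0,1,2\}$. Take linearly independent vectors $z_\nu$, one for each node. Put $b_\nu=z_\nu$ if $\nu$ is a leaf. Otherwise, for $l=0,1,2$, put
\[
y_{\nu,l}=z_\nu+r\cos(2\pi l/3)\,b_{\nu0}+r\sin(2\pi l/3)\,b_{\nu1},\qquad b_\nu=y_{\nu,j(\nu)}.
\]
Let $V_h$ be the span of the $z_\nu$ of height at most $h$. For a linear functional $\varphi$ on $V_h$, let $a_0(\varphi)^2$ be the sum of $|\varphi(b_\nu)|^2$ over the leaves. For $1\leq m\leq h$, let $a_m(\varphi)^2$ be the sum of $\max_l|\varphi(y_{\nu,l})|^2$ over the nodes of height $m$. Give $V_h$ the norm whose dual norm is
\[
\norm{\varphi}^2=\sum_{s=0}^N\ \max_{m\leq\min\{s,h\}}\theta^{2(s-m)}a_m(\varphi)^2.
\]
This norm depends only on the values of $j$ at heights below $h$.

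\begin{proposition}\label{prop:trees}
Put $c=(10/(1-\theta^2))^{1/2}$.
\begin{enumerate}
\item The inclusion $V_h\subseteq V_{h+1}$ is isometric.
\item On $V_h$, $c^{-1}\norm{\alpha}_2\leq\norm{\sum_\nu\alpha_\nu b_\nu}\leq\norm{\alpha}_2$.
\item If $T$ maps $V_h$ linearly into a Hilbert space and $\nu$ is a non-leaf of height at most $h$, then $\max_l\norm{Ty_{\nu,l}}\geq r\min\{\norm{Tb_{\nu0}},\norm{Tb_{\nu1}}\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a non-leaf $\nu$, write $\beta_\nu=(|\varphi(b_{\nu0})|^2+|\varphi(b_{\nu1})|^2)^{1/2}$.

(1) Restriction to $V_h$ does not increase the dual norm. So it suffices to extend each $\varphi\in V_h^*$ to $V_{h+1}$ with $a_{h+1}(\varphi)\leq\theta a_h(\varphi)$, for then its norm is unchanged. Let $\nu$ have height $h+1$, and suppose first that $\varphi(b_{\nu0})$ and $\varphi(b_{\nu1})$ are real. The three numbers $\varphi(y_{\nu,l}-z_\nu)$ differ pairwise by at most $\sqrt3\,r\beta_\nu$. Let $-\varphi(z_\nu)$ be the midpoint of the least interval containing them. Then $|\varphi(y_{\nu,l})|\leq\theta\beta_\nu$ for each $l$. In the complex case, treating real and imaginary parts separately gives the same bound. Now sum the squares over $\nu$.

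(2) We have $\sum_ma_m(\varphi)^2\leq\norm{\varphi}^2\leq(1-\theta^2)^{-1}\sum_ma_m(\varphi)^2$. Also $|\varphi(y_{\nu,l})|\leq|\varphi(b_\nu)|+2\beta_\nu$, so
\[
\sum_\nu|\varphi(b_\nu)|^2\leq\sum_ma_m(\varphi)^2\leq10\sum_\nu|\varphi(b_\nu)|^2.
\]
The claim follows by duality.

(3) Expanding the inner products gives
\[
\tfrac13\sum_l\norm{Ty_{\nu,l}}^2=\norm{Tz_\nu}^2+\tfrac{r^2}2\big(\norm{Tb_{\nu0}}^2+\norm{Tb_{\nu1}}^2\big).\qedhere
\]
\end{proof}

\subsection{Systems and their kernels}\label{subsec:systems}

Let $u$ be a system with bound $\lambda$. Put $F_t'=F_0\oplus\cdots\oplus F_{t-1}$, with $F_0'=0$, and define $\partial_t:F_t'\to F_{t+1}'$ by
\[
\partial_tx=\Big(x,\ -\sum_{s<t}u_{s,t}x_s\Big).
\]
The range of $\partial_t$ is $K_t(u)$, and $\norm{x}\leq\norm{\partial_tx}\leq(\lambda+1)\norm{x}$. The map $\partial_{t+1}$ acts on $K_t(u)$ by appending a zero. Hence $\partial u=(\partial_t)_t$ is a system with bound $\lambda+1$, and $K(u)$ is a limit of $\partial u$ by way of the maps $\partial_t:F_t'\to K(u)$.

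\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Clearly $\pi$ vanishes on $K(u)$. Let $x\in F_0\oplus\cdots\oplus F_s$ and $f=\sum_{i\leq s}u_{i,s}x_i$. Then $\pi x=\pi_sf$, and $x-u_{s,t}f\in K_t(u)$ for $t\geq s$. So $d(x,K(u))\leq c\norm{\pi x}$. Thus $\pi$ induces an embedding of $L(u)/K(u)$ into $Y$ with dense range, which proves the first claim.

If $Y$ is projective, then $\pi$ has a right inverse. So $K(u)$ is complemented in $L(u)$ and is projective.

Conversely, let $\alpha:K(u)\to\ell^1$ and $\beta:\ell^1\to K(u)$ satisfy $\beta\alpha=I$. The operators $R_tx=\partial_t(x_0,\ldots,x_{t-1})$ map $L(u)$ into $K(u)$, are uniformly bounded, and fix $K_t(u)$. Let $Rx$ be the weak$^*$ limit of $\alpha R_tx$ in $\ell^1=c_0^*$ along a free ultrafilter. Then $\beta R$ is a projection onto $K(u)$. So $Y$ is isomorphic to a complemented subspace of $L(u)$ and is projective.
\end{proof}

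Let $\delta$ be the system formed by the inclusions between the spaces of dyadic step functions on $[0,1]$, with the normalized indicators as bases. Put
\[
W^0=L^1[0,1],\qquad W^{i+1}=K(\partial^i\delta).
\]
Then $W^i$ is a limit of $\partial^i\delta$, by way of computable maps $\pi^i_s:F^i_s\to W^i$ that are bounded above and below uniformly in $s$. Put $W^i_s=\ran\pi^i_s$. The kernel of $\sum_{s\leq t}\pi^i_s$ on $F_0^i\oplus\cdots\oplus F_t^i$ is $K_t(\partial^i\delta)=W^{i+1}_t$. By Theorem \ref{thm:kernel}, no $W^i$ is projective. We need a finite form of this fact.

\begin{lemma}\label{lm:finite}
Let $W$ be one of the spaces $W^i$, with its subspaces $W_s$, and let $\kappa>0$. For some $k\geq1$ there are no operators $S_{-1}=0,S_0,\ldots,S_{k-1}$ on $W_k$ such that, for all $0\leq s<k$,
\begin{gather*}
\norm{S_sx-x}\leq\kappa\norm{x}/k\quad(x\in W_s),\qquad d(S_sx,W_s)\leq\kappa\norm{x}/k\quad(x\in W_k),\\
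\sum_{0\leq t<k}\norm{S_tx-S_{t-1}x}\leq\kappa^2\norm{x}\quad(x\in W_k).
\end{gather*}
\end{lemma}

\begin{proof}
Suppose such operators exist for every $k$. Let $k\to\infty$ along a free ultrafilter. Since $W_s$ is finite-dimensional, $S_sx$ has a limit $T_sx\in W_s$ for each $x\in\bigcup_tW_t$. The map $T_s$ is linear and fixes $W_s$, and $\sum_s\norm{T_sx-T_{s-1}x}\leq\kappa^2\norm{x}$. So $x\mapsto(T_sx-T_{s-1}x)_s$ extends to an operator from $W$ to $(\bigoplus_sW_s)_1$, and summation is a left inverse of it. Since $(\bigoplus_sW_s)_1$ is isomorphic to $\ell^1$, this makes $W$ projective, a contradiction.
\end{proof}

\section{Computable world}\label{sec:computable}

\subsection{Proofs of Theorems \ref{thm:renorm} and \ref{thm:upper}}

\begin{proof}[Proof of Theorem \ref{thm:renorm}]
Let $f_0,f_1,\ldots$ be the generators of $\B$. Fix an integer $\kappa$ and a linear $T:\B\to\ell^p$ with $\norm{x}\leq\norm{Tx}\leq\kappa\norm{x}$. Compute integers $M_n>\kappa^p\sum_{j\leq n}\norm{f_j}^p$. The Borel measures of total mass $M_n$ on $\{\xi\in\F^{n+1}:\norm{\xi}_\infty\leq1\}$ form a computably compact space, uniformly in $n$, on which integration is computable \cite{DM}. In the product of these spaces, consider the sequences $(\mu_n)$ such that, for all $n$ and all rational scalars $a_0,\ldots,a_n$,
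\[
\Big\|\sum_{j\leq n}a_jf_j\Big\|^p\leq\int\Big|\sum_{j\leq n}a_j\xi_j\Big|^pd\mu_n=\int\Big|\sum_{j\leq n}a_j\xi_j\Big|^pd\mu_{n+1}\leq\kappa^p\Big\|\sum_{j\leq n}a_jf_j\Big\|^p.
\]
They form an effectively closed set. To see that it is nonempty, consider each nonzero vector $\xi=((Tf_j)(i))_{j\leq n}$ with $i\in\N$. Give $\mu_n$ mass $\norm{\xi}_\infty^p$ at $\xi/\norm{\xi}_\infty$, and put the remaining mass at the origin.

So $A$ computes a member of this set. The $p$th roots of the integrals define an $A$-computable equivalent norm on $\B$, and (F3) applies to it.
\end{proof}

If $p=2$, the new norm is a Hilbert space norm. The Gram--Schmidt procedure of \cite{PR}, relativized to $A$, then gives the first half of Theorem \ref{thm:two}. Since $\emptyset'$ has PA degree, it also gives the case $p=2$ of Theorem \ref{thm:upper}.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $p\neq2$. It suffices to show that $\emptyset'$ computes an isomorphism of $\ell^p$ onto a given computable isomorph $\B$. Let $A$ be a low oracle of PA degree, and let $X$ be $\B$ with the norm given by Theorem \ref{thm:renorm}.

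The norm of $X$ is smooth. For a nonzero rational vector $v$, let $\varphi_v$ be the unique functional of norm one with $\varphi_v(v)=\norm{v}$. For $t>0$,
\[
\frac{\norm{v}-\norm{v-tx}}t\leq\operatorname{Re}\varphi_v(x)\leq\frac{\norm{v+tx}-\norm{v}}t,
\]
and both bounds tend to the middle term as $t\to0$. So $\varphi_v$ is $A$-computable, uniformly in $v$. If $x\neq0$ and $v$ is close to $x$, then $\varphi_v(x)\neq0$. By reflexivity, the span of the $\varphi_v$ is therefore dense in $X^*$.

Let $\K$ be the field generated by the rational scalars and the numbers $\varphi_v(f_j)$. Let $V$ and $V'$ be the $\K$-spans of the $f_j$ and of the $\varphi_v$. Their elements are named by finite expressions. The oracle $A'$ recognizes the expressions whose denominators are nonzero, and finds $A$-indices for the objects they name.

Fix $\lambda,\Lambda$ as in Theorem \ref{thm:extend}. Using $A'$, we construct the data of Theorem \ref{thm:glue}. Suppose $Q_n$ has been found. The norms of the elements of $V'$ are uniformly left-c.e.\ in $A$, so $A'$ computes the norm on the finite-dimensional space $\ran Q_n^*$. Since $q_n(x)$ is the maximum of $|\varphi(x)|$ over the unit ball of this space, $A'$ can find a suitable $\Phi_n\subseteq V'$ by taking a fine net in that ball.

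Now search for names of a biorthogonal system defining $Q_{n+1}$ and of a basis as in (b). The spanning requirement in (b) says that the basis has the right length and is fixed by $Q_{n+1}-Q_n$. Every requirement is thus a family of equations or non-strict inequalities between $A$-computable reals, indexed by rational vectors or rational coefficients. (In (c), write $x=Q_nx'$ and $z=z'-Q_{n+1}z'$.) So the requirements are $\Pi^0_1$ in $A$, and $A'$ decides them. The search ends by Theorem \ref{thm:extend}.

By Theorem \ref{thm:glue}, $A'$ computes a basis of $X$ equivalent to the standard basis of $\ell^p$. The norms of $X$ and $\B$ are equivalent and $A'\equiv_T\emptyset'$, so this gives the required isomorphism.
\end{proof}

\subsection{Proofs of Lemma \ref{lm:diag} and Theorem \ref{thm:lower}}

\begin{proof}[Proof of Lemma \ref{lm:diag}]
We show by induction on $i\leq k$ that, from any $n_{i+1},\ldots,n_k$, the oracle $A$ computes $n_1,\ldots,n_i$ such that $R(n_j,G_j(\bar n))$ holds for all $j\leq i$. This is trivial for $i=0$. Assume it for some $i<k$, and fix $n_{i+2},\ldots,n_k$. For each value $n$ of $n_{i+1}$, complete the tuple by the induction hypothesis and put $g(n)=G_{i+1}(\bar n)$. Then $g$ is total and $A$-computable. So some $n$ satisfies $R(n,g(n))$, and $A$ finds one by a search.
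\end{proof}

Suppose a set $C$ is enumerated computably in $A$, and let $s(n)$ be the stage at which $n$ enters $C$. Let $R_C(n,y)$ say that $n\in C$ and $s(n)\geq y$. If $A$ does not compute $C$, then $R_C$ satisfies the hypothesis of Lemma \ref{lm:diag}, since otherwise an $A$-computable function would bound $s$. For a tuple $\bar n$ of length $k\geq1$, let $h(\bar n)$ be the largest $i\leq k$ such that $n_1,\ldots,n_i\in C$. Let $h_t(\bar n)$ be its approximation at stage $t$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For each tuple $\bar n$, let $\Omega_{\bar n}$ be the finite probability space generated by independent random signs $r_{i,l}$, where $1\leq i\leq h(\bar n)$ and $0\leq l\leq s(n_i)$. Put
\[
\B=\Big(\bigoplus_{\bar n}L^p(\Omega_{\bar n})\Big)_p.
\]
As generators take the products of signs in each summand, including the empty product, listed as they appear. The appearance of new signs does not change the norms of earlier rational vectors, so $\B$ is computable. The set $C$ computes a list of the normalized indicators of the points of all the $\Omega_{\bar n}$. Hence it computes a linear isometry of $\B$ onto $\ell^p$.

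Suppose $A$ does not compute $C$ but computes a linear $T:\B\to\ell^p$ with $\norm{x}\leq\norm{Tx}\leq\kappa\norm{x}$, where $\kappa$ is an integer. Fix $k\geq6$, and consider tuples of length $k$. If $n_1,\ldots,n_{i-1}\in C$, where $i\leq k+1$, then $A$ computes integers $N_1\leq\cdots\leq N_i$ in turn, with
\[
\norm{(I-P_{N_i})Tr_{j,l}}<1/k\qquad(j<i,\ l\leq s(n_j)).
\]
For $i\leq k$, compute $G_i(\bar n)$ so large that any $G_i(\bar n)+1$ vectors in the ball of radius $\kappa$ of $\ran P_{N_i}$ include two at distance less than $1/k$.

Apply Lemma \ref{lm:diag} to $R_C$. We obtain $\bar n$ with $h(\bar n)=k$ and $s(n_i)\geq G_i(\bar n)$ for all $i$. So for each $i$ there is a vector $w_i=r_{i,l}-r_{i,l'}$, with $l\neq l'$, such that $\norm{P_{N_i}Tw_i}<1/k$. Then $Tw_i$ is within $3/k$ of $(P_{N_{i+1}}-P_{N_i})Tw_i$. The latter vectors are disjointly supported and have norms between $1/2$ and $2\kappa$. Therefore
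\[
\tfrac12k^{1/p}-3\leq\Big\|T\sum_iw_i\Big\|\leq2\kappa k^{1/p}+3.
\]
But $\sum_iw_i$ is a sum of $2k$ independent signs, so its norm is comparable to $k^{1/2}$ by Khintchine's inequality. As $p\neq2$, this is impossible for large $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

Only the second half remains. For each $N\geq1$, list the non-leaves $\nu_1,\ldots,\nu_k$ of the tree of height $N$ in order of nondecreasing height. For $\bar n\in\N^k$, put $j(\nu_i)=\{n_i\}(n_i)$ if this is defined and at most $2$. Let $V_{\bar n}$ be the space $V_h$ of Subsection \ref{subsec:trees}, for the largest $h\leq N$ such that $j$ is defined at all non-leaves of height below $h$. Let $\B$ be the $\ell^2$-sum of all the spaces $V_{\bar n}$. Its generators are the vectors $z_\nu$, listed as they appear.

By Proposition \ref{prop:trees}(1), the norm of a rational vector can be computed in the finite-dimensional spaces present when it appears. So $\B$ is computable. By Proposition \ref{prop:trees}(2), with the missing values of $j$ filled in arbitrarily, $\B$ is isomorphic to $\ell^2$.

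Suppose $A$ is not of PA degree but computes a linear $T:\B\to\ell^2$ with $\norm{x}\leq\norm{Tx}\leq\kappa\norm{x}$. Let $R(n,y)$ say that $\{n\}(n)$ is defined and equals $\min\{y,2\}$. This relation satisfies the hypothesis of Lemma \ref{lm:diag}. Fix $N$. If $j$ is defined at $\nu_1,\ldots,\nu_{i-1}$, then the vectors $y_{\nu_i,l}$ belong to $V_{\bar n}$. By Proposition \ref{prop:trees}(3), $A$ can then find $l=G_i(\bar n)$ such that
\[
\norm{Ty_{\nu_i,l}}>1.05\min\{\norm{Tb_{\nu_i0}},\norm{Tb_{\nu_i1}}\}.
\]
Lemma \ref{lm:diag} gives $\bar n$ with $j(\nu_i)=G_i(\bar n)$ for all $i$. At the leaves, $\norm{Tb_\nu}\geq1/c$. By induction on height, $\norm{Tb_\nu}\geq1.05^N/c$ at the root. But $\norm{Tb_\nu}\leq\kappa$, which is a contradiction for large $N$.\qed

\subsection{Proofs of Theorems \ref{thm:invert} and \ref{thm:one}}

\begin{proof}[Proof of Theorem \ref{thm:invert}]
Call a finite sequence of rational matrices $0=E_0\to E_1\to\cdots\to E_m$ between finite-dimensional $\ell^1$-spaces a \emph{ladder} if each map has the form $x\mapsto(x,\ast)$ and all composites have norm at most $\lambda+1$. This property is decidable, and every finite initial segment of $\partial u$ has it. By the limit lemma, there is a $Z$-computable sequence of ladders $\sigma_t$ such that each finite initial segment of $\partial u$ is an initial segment of all but finitely many $\sigma_t$.

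Let $H_t$ be the last space of $\sigma_t$. Let $\rho_m$ denote the coordinate projection of a space in a ladder onto an earlier space $E_m$ of that ladder. Let $\iota^t_m:E_m\to H_t$ be the composite map in $\sigma_t$. For $t\leq t'$, let $m(t,t')$ be the length of the longest common initial segment of $\sigma_t,\ldots,\sigma_{t'}$. Define
\[
v_{t,t'}=\iota^{t'}_m\rho_m:H_t\to H_{t'},\qquad\text{where } m=m(t,t').
\]
We claim that $v_{t',t''}v_{t,t'}=v_{t,t''}$. Put $m=m(t,t')$ and $m'=m(t',t'')$, so that $m(t,t'')=\min\{m,m'\}$. If $m'\leq m$, then $\rho_{m'}\iota^{t'}_m\rho_m=\rho_{m'}$. If $m<m'$, then $\rho_{m'}\iota_m^{t'}$ is the composite $E_m\to E_{m'}$, which is the same in $\sigma_{t'}$ and $\sigma_{t''}$. The claim follows in both cases. So $v=(v_{t,t+1})_t$ is a $Z$-computable system with bound $\lambda+1$, and it has been obtained uniformly.

Put $m(t)=\min_{t'}m(t,t')$. This function is $Z'$-computable and tends to infinity, and $\sigma_t$ agrees with $\partial u$ up to length $m(t)$. Define
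\[
\pi_t=\partial_{m(t)}\rho_{m(t)}:H_t\to K(u).
\]
These maps are uniformly bounded, and the same two cases show that $\pi_{t+1}v_{t,t+1}=\pi_t$. Their ranges $K_{m(t)}(u)$ have dense union. For large $t'$,
\[
\norm{v_{t,t'}f}\leq(\lambda+1)\norm{\rho_{m(t)}f}\leq(\lambda+1)\norm{\pi_tf}.
\]
So $K(u)$ is a limit of $v$.
\end{proof}

For $A$-computable spaces, write $Y\preceq_AY'$ if the identity of $Y$ factors through $Y'\oplus\ell^1$ by $A$-computable operators. This relation is transitive. Say that $Y$ is \emph{$A$-projective} if $Y\preceq_A\{0\}$. The next lemma consists of effective forms of Schanuel's lemma and of Pe\l czy\'nski's decomposition method.

\begin{lemma}\label{lm:schanuel}
\begin{enumerate}
\item Let $\pi:\ell^1\to Y$ and $\pi':\ell^1\to Y'$ be $A$-computable surjections whose kernels $K,K'$ are generated by $A$-computable sequences. If $Y\preceq_AY'$, then $K\preceq_AK'$.
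\item If $Y$ is $A$-projective, then $A$ computes an isomorphism of $Y\oplus\ell^1$ onto $\ell^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replacing $\pi'$ by $\pi'\oplus I$ does not change its kernel. So we may assume there are $A$-computable $\alpha:Y\to Y'$ and $\beta:Y'\to Y$ with $\beta\alpha=I$. Choose $A$-computable operators $S,T$ on $\ell^1$ with $\pi'S=\alpha\pi$ and $\pi T=\beta\pi'$. Then $SK\subseteq K'$, $TK'\subseteq K$ and $\ran(I-TS)\subseteq K$. The map $x\mapsto(Sx,x)$ from $K$ to $K'\oplus\ell^1$ has the left inverse $(y,z)\mapsto Ty+z-TSz$. Both maps are $A$-computable, since rational vectors of $K$ and $K'$ near a given vector can be found by a search.

(2) Let $\alpha:Y\to\ell^1$ and $\beta:\ell^1\to Y$ be $A$-computable with $\beta\alpha=I$, and put $Q=\alpha\beta$. Identify $\ell^1$ with the $\ell^1$-sum of countably many copies of itself. The map
\[
(y,z_0,z_1,\ldots)\mapsto(\alpha y+z_0-Qz_0,\ Qz_0+z_1-Qz_1,\ \ldots)
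\]
is $A$-computable. Its inverse is
\[
(x_0,x_1,\ldots)\mapsto(\beta x_0,\ x_0-Qx_0+Qx_1,\ x_1-Qx_1+Qx_2,\ \ldots).\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:onejump}
For each $j\in\N$ there is a computable Banach space $X_j$ such that, for every $A\geq_T\emptyset^{(j)}$, $X_j$ is $A$-projective if and only if $A\geq_T\emptyset^{(j+1)}$.
\end{lemma}

\begin{proof}
Put $Z=\emptyset^{(j)}$ and $C=Z'$. Fix a $Z$-computable enumeration of $C$, and define $h$ and $h_t$ from it as before. Consider the $Z$-computable spaces
\[
M^i=\Big(\bigoplus_{\bar n}W^i_{h(\bar n)}\Big)_1.
\]
By Subsection \ref{subsec:systems}, the maps $\pi^i_s$ combine to a $Z$-computable surjection of $(\bigoplus_{\bar n}\bigoplus_{s\leq h(\bar n)}F^i_s)_1$ onto $M^i$, with kernel $M^{i+1}$. Its domain is an $\ell^1$-space on an infinite $Z$-c.e.\ index set, so we may identify it with $\ell^1$.

The space $M^0$ is a limit of a $Z$-computable system $u^0$. The $t$th space of $u^0$ is the $\ell^1$-sum of the $W^0_{h_t(\bar n)}$ over the first $t$ tuples, and its maps are the inclusions. Apply Theorem \ref{thm:invert} $j$ times. We obtain systems $u^1,\ldots,u^j$ such that $u^i$ is $\emptyset^{(j-i)}$-computable and $K(u^i)$ is a limit of $u^{i+1}$. Put $X_j=K(u^j)$. This space is computable.

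Theorem \ref{thm:kernel} gives $Z$-computable surjections $L(u^0)\to M^0$ and $L(u^{i+1})\to K(u^i)$, with kernels $K(u^0)$ and $K(u^{i+1})$ respectively. So $j+1$ applications of Lemma \ref{lm:schanuel}(1), in each direction, yield
\[
X_j\preceq_ZM^{j+1}\preceq_ZX_j.
\]
It therefore suffices to show, for $A\geq_TZ$, that $M=M^{j+1}$ is $A$-projective if and only if $A$ computes $C$.

If $A$ computes $C$, then it computes $h$. The maps $\pi^{j+1}_{h(\bar n)}$ then give an $A$-computable isomorphism of $\ell^1$ onto $M$.

Now suppose $A$ does not compute $C$, but computes operators $\alpha:M\to\ell^1$ and $\beta:\ell^1\to M$ of norm at most $\kappa$ with $\beta\alpha=I$. Put $W=W^{j+1}$, and take $k$ from Lemma \ref{lm:finite}. For $\bar n\in\N^k$, identify $W_{h(\bar n)}$ with the summand of $M$ indexed by $\bar n$. Let $\beta_{\bar n}$ be $\beta$ followed by the projection onto that summand.

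If $0\leq i<k$ and $n_1,\ldots,n_i\in C$, then $A$ computes integers $N_0\leq\cdots\leq N_i$ in turn, with
\[
\norm{(I-P_{N_i})\alpha x}\leq\norm{x}/k\qquad(x\in W_i).
\]
It then finds a stage $t$ such that $d(\beta_{\bar n}e_l,W_{h_t(\bar n)})<1/k$ for all $l<N_i$. Put $G_{i+1}(\bar n)=t+1$.

Lemma \ref{lm:diag}, applied to $R_C$, gives $\bar n$ such that $h(\bar n)=k$ and each $n_{i+1}$ enters $C$ after the corresponding stage $t$. At that stage $h_t(\bar n)\leq i$. Hence $d(\beta_{\bar n}P_{N_i}y,W_i)\leq\norm{y}/k$ for all $y\in\ell^1$.

The operators $S_i=\beta_{\bar n}P_{N_i}\alpha$ on $W_k$ now satisfy the first two inequalities of Lemma \ref{lm:finite}. They satisfy the third because $P_{N_0}\alpha x$ and the vectors $(P_{N_i}-P_{N_{i-1}})\alpha x$ are disjoint pieces of $\alpha x\in\ell^1$. This contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
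Put $\B=X_0\oplus\cdots\oplus X_{n-1}\oplus\ell^1$. If $A$ computes $\emptyset^{(n)}$, then $X_0,\ldots,X_{n-1}$ are $A$-projective. So $A$ computes an isomorphism of $\B$ onto $\ell^1$, by Lemma \ref{lm:schanuel}(2). Conversely, if $A$ computes such an isomorphism, then $X_0,\ldots,X_{n-1}$ are $A$-projective. Lemma \ref{lm:onejump} shows in turn that $A$ computes $\emptyset',\emptyset'',\ldots,\emptyset^{(n)}$.
\end{proof}

\section{Additional results}\label{sec:additional}

Code a separable Banach space with generators by any element of $\N^\N$ that lists rational approximations, to every precision, of the norms of its rational vectors.

\begin{corollary}
\begin{enumerate}
\item If $1<p<\infty$ is computable, the set of indices of computable isomorphs of $\ell^p$ is $\Sigma^0_4$. For every real $p>1$, the set of codes of spaces isomorphic to $\ell^p$ is $\boldsymbol{\Sigma}^0_4$.
\item Every arithmetical set is many-one reducible to the set of indices of computable isomorphs of $\ell^1$. The set of codes of spaces isomorphic to $\ell^1$ is not $\boldsymbol{\Sigma}^0_n$ for any finite $n$.
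\end{enumerate}
\end{corollary}

\begin{proof}
(1) Being an index of a computable Banach space is a $\Pi^0_2$ condition. By Theorem \ref{thm:upper}, such a space is isomorphic to $\ell^p$ if and only if there are $e,\lambda\in\N$ such that program $e$, with oracle $\emptyset'$, computes an infinite $\lambda$-basis with dense span. For given $e$ and $\lambda$ this is $\Pi^0_2$ in $\emptyset'$, hence $\Pi^0_3$. For the second claim, relativize to the code and to $p$.

(2) Let $H\leq_T\emptyset^{(j)}$. Given $e$, let $u^0$ be the constant system on $\ell^1_1$ if $e\in H$, and let $u^0=\delta$ otherwise. Then $u^0$ is $\emptyset^{(j)}$-computable, uniformly in $e$. Applying Theorem \ref{thm:invert} $j$ times gives a system $u^j$ that is computable, uniformly in $e$. By Theorem \ref{thm:kernel}, $K(u^j)$ is projective if and only if $e\in H$. By Lemma \ref{lm:schanuel}(2), the same condition decides whether $K(u^j)\oplus\ell^1$ is isomorphic to $\ell^1$.

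For the second claim, let $H\subseteq2^\N$ be $\boldsymbol{\Sigma}^0_j$. For a fixed parameter $z$, membership of $x$ in $H$ is decided uniformly by $(x\oplus z)^{(j)}$. Since Theorem \ref{thm:invert} is uniform in the oracle, the same construction reduces $H$ continuously to the set of codes in question. As $j$ is arbitrary, this set does not have finite rank.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For every computable $p>1$, we have identified the oracles that compute isomorphisms between all computable isomorphs of $\ell^p$. They are the oracles that compute the halting set if $p\neq2$, and the oracles of PA degree if $p=2$. The natural extension of Theorem \ref{thm:upper} to $p=1$ is false, even with the halting set replaced by any arithmetical set.

We have not determined whether every computable isomorph of $\ell^1$ admits an arithmetical, or even a hyperarithmetical, isomorphism with $\ell^1$. A positive answer relative to every oracle would show that the isomorphism class of $\ell^1$ is Borel. That is an open question of Godefroy; see \cite{S} for its recent status. Each use of Theorem \ref{thm:invert} raises the bound of the system by one, so our construction does not extend as it stands to transfinite iterates of the jump.

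\end{document}
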